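\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[The probabilistic Gauss-Bonnet-Chern theorem]{A short proof of the probabilistic Gauss-Bonnet-Chern theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
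Nicolaescu and Savale showed that the Euler form of any metric connection is the expected zero current of a Gaussian section drawn from a finite dimensional space. We give a short proof, including the construction of the Gaussian section, that uses only Sard's theorem, Fubini's theorem and Wick's formula. We also give a short proof of their reconstruction theorem, with convergence in every $C^k$-norm.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The Gauss-Bonnet-Chern theorem}
Let $M$ be a closed oriented smooth manifold of dimension $m$, and let $E\to M$ be an oriented real vector bundle of rank $r=2h$. Equip $E$ with a metric $\si=(-,-)$ and a compatible connection $\nabla$ with curvature $F$. Given a positive orthonormal basis $e_1,\dots,e_r$ of a fiber, put $F_{ab}=(e_a,Fe_b)$. The \emph{Euler form} is the Pfaffian
\begin{equation}\label{euler}
\be(E,\nabla)=\frac{1}{(2\pi)^h}\sum_{P}\sign(P)\,F_{a_1b_1}\wedge\cdots\wedge F_{a_hb_h}.
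\end{equation}
Here $P$ runs over the partitions of $\{1,\dots,r\}$ into pairs $\{a_i<b_i\}$, and $\sign(P)$ is the sign of the permutation $(a_1,b_1,\dots,a_h,b_h)$.

If a section $u$ is transversal to the zero section, written $u\pitchfork0$, then $\nabla u$ identifies the normal bundle of the zero set $Z_u$ with $E|_{Z_u}$. This orients $Z_u$. The Gauss-Bonnet-Chern theorem, which goes back to \cite{Ch}, says that
\begin{equation}\label{gbc}
\int_{Z_u}\eta=\int_M\eta\wedge\be(E,\nabla)\quad\text{for all \emph{closed} }\eta\in\Omega^{m-r}(M).
\end{equation}

\subsection{Overview of the paper}
The main theorem of Nicolaescu and Savale \cite[Thm.~1.4]{NS} says that, on average, \eqref{gbc} holds for all forms $\eta$.

\begin{theorem}[Nicolaescu--Savale]\label{th:main}
For every metric $\si$ on $E$ and every compatible connection $\nabla$, there are a finite dimensional space $U\subset C^\infty(E)$ and a nondegenerate centered Gaussian measure on $U$ with the following property. A random $u\in U$ satisfies $u\pitchfork 0$ almost surely, and
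\begin{equation}\label{main}
\bE\Bigl[\int_{Z_u}\eta\Bigr]=\int_M\eta\wedge\be(E,\nabla),\qquad\forall\eta\in\Omega^{m-r}(M).
\end{equation}
\end{theorem}

The zero sets of two transversal sections are cobordant in $[0,1]\times M$, so \eqref{main} implies \eqref{gbc}. Our purpose is to give an elementary proof of Theorem~\ref{th:main}, which does not use \eqref{gbc}. It rests on two observations.

The first computes the expectation. Near a point $p$, the equation $u=0$ can be written as $f=Y$, where $Y$ is a standard Gaussian vector in $\bR^r$ and $f$ is an independent random map \emph{that vanishes at $p$}. Averaging the level sets of $f$ shows that near $p$ the expected zero current is a continuous form. That form does not depend on the choice of $p$, so it is enough to evaluate it at the center $p$. There $f=0$, and what remains is a Gaussian moment. Wick's formula for this moment is the sum \eqref{euler}, term by term.

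The second observation produces $u$. The connection form of a local orthonormal frame can take any value at a given point. Choose frames for which these values are the vertices of a simplex around the origin. The barycentric coordinates of the origin then tell us how to weight the frames to obtain the required random section.

Nicolaescu and Savale also prove that $(\si,\nabla)$ can be recovered, in a limit, from random combinations of eigensections of $\nabla^*\nabla$ \cite[Thm.~3.1]{NS}. This result is not needed for Theorem~\ref{th:main}, but it too has a short proof, which gives a stronger estimate; see Theorem~\ref{th:noise}.

\subsection{Related work}
We know of two earlier routes to Theorem~\ref{th:main}. The original one \cite{NS} integrates over the incidence manifold $\{(u,x):u(x)=0\}$ in two ways. It computes a Gelfand-Leray residue in a moving frame and evaluates the resulting integral by Weyl's invariant theory.

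The second route is due to Nicolaescu \cite{N} and is the closest to ours. It combines a transversality theorem, the weighted Kac-Rice formula of \cite{AW}, and computations of Gaussian determinants from \cite{AT}. It has the advantage of covering infinite dimensional ensembles as well. General Kac-Rice formulas for signed counts and for currents were later proved by Stecconi \cite{St} and by Mathis and Stecconi \cite{MS}. Such formulas require an argument to pass from almost every level, where the coarea formula applies, to the level $0$. In our proof the level $Y$ is itself random, so this issue does not arise, and we never condition on the null event $u(x)=0$.

To reach an arbitrary connection, both routes quote the theorem of Narasimhan and Ramanan \cite{NR} on universal connections. We prove the statement that is needed, Proposition~\ref{prop:exist}.

Several of our ingredients are borrowed. The second identity in \eqref{gen} characterizes the Le Jan-Watanabe connection \cite[\S1.1]{ELL}. The curvature identity \eqref{curv} is the Gauss equation, and it appears in probabilistic form in \cite{N}. Wick's formula is applied to Gaussian determinants in \cite{AT}. Random fields of the form $f-Y$ are among the examples in \cite{MS}. Weighted local frames, glued by a quadratic partition of unity, come from \cite{NR}; see also Quillen \cite[Appendix]{Q}. Our simplex replaces the explicit local formulas of \cite{NR}, in the spirit of Nash's decomposition of a metric \cite{Nash}. In Section~\ref{s:noise}, the use of heat operators at complex times is a standard device from the theory of spectral multipliers, see e.g.\ \cite{DOS}. The step that we have not seen elsewhere is to split $u$ differently for each point and to evaluate each local formula only at its own center.

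\subsection{Organization of the paper}
Section~\ref{s:formula} contains the whole proof of Theorem~\ref{th:main}. Section~\ref{s:noise} treats the reconstruction theorem.

\section{The integral formula}\label{s:formula}

\subsection{The setup}
We identify $v\otimes v'\in E_x\otimes E_x$ with the endomorphism $s\mapsto(v',s)v$.

\begin{definition}
Sections $\psi_1,\dots,\psi_N\in C^\infty(E)$ \emph{generate} the pair $(\si,\nabla)$ if
\begin{equation}\label{gen}
\sum_n\psi_n\otimes\psi_n=\one_E,\qquad \sum_n\nabla\psi_n\otimes\psi_n=0.
\end{equation}
\end{definition}

\begin{theorem}\label{th:int}
Suppose that $\psi_1,\dots,\psi_N$ generate $(\si,\nabla)$. Let $u=\sum_nX_n\psi_n$, where $X_1,\dots,X_N$ are independent standard normal variables. Then $u\pitchfork0$ almost surely, and \eqref{main} holds.
\end{theorem}

\begin{proposition}[Narasimhan--Ramanan]\label{prop:exist}
Every pair $(\si,\nabla)$ is generated by finitely many sections.
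\end{proposition}

Theorem~\ref{th:main} follows from these two statements, because the law of $u$ is a nondegenerate centered Gaussian measure on the span of the $\psi_n$.

\begin{remark}\label{rem:special}
Theorem~\ref{th:int} also contains the integral formula \cite[Thm.~2.1]{NS}. There one starts from a Euclidean space $U\subset C^\infty(E)$ whose elements span every fiber, and gives $E$ the metric and connection it inherits as a subbundle of $M\times U$. In terms of an orthonormal basis $(\psi_n)$ of $U$, these are determined by
\[
s=\sum_n(\psi_n,s)\,\psi_n,\qquad \nabla s=\sum_nd(\psi_n,s)\,\psi_n,\qquad\forall s\in C^\infty(E).
\]
The first equality is the first half of \eqref{gen}. Applying $\nabla$ to it and subtracting the second gives the other half.
\end{remark}

\subsection{Two classical formulas}
Let $\rho(y)=(2\pi)^{-h}e^{-|y|^2/2}$ be the standard Gaussian density on $\bR^r$. Let $O\subset M$ be open, $f:O\to\bR^r$ smooth, and $\eta\in\Omega^{m-r}(O)$ compactly supported. The \emph{coarea formula} reads
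\begin{equation}\label{coarea}
\int_{\bR^r}\Bigl(\int_{f^{-1}(y)}\eta\Bigr)\rho(y)\,dy=\int_O\eta\wedge\rho(f)\,df^1\wedge\cdots\wedge df^r.
\end{equation}
It also holds with the forms on both sides replaced by their absolute values. Indeed, the critical points of $f$ contribute nothing on the right, and by Sard's theorem nothing on the left. Near any other point $f^1,\dots,f^r$ are part of a coordinate system, and there the formula is Fubini's theorem.

\emph{Wick's formula} \cite{Is} states that centered, jointly Gaussian real variables satisfy $\bE[\xi^1\cdots\xi^r]=\sum_P\prod_i\bE[\xi^{a_i}\xi^{b_i}]$, with $P$ as in \eqref{euler}. If the $\xi^a$ are centered, jointly Gaussian covectors, then expanding in a basis and moving paired factors next to each other gives
\begin{equation}\label{wick}
\bE[\xi^1\wedge\cdots\wedge\xi^r]=\sum_P\sign(P)\,\bE[\xi^{a_1}\wedge\xi^{b_1}]\wedge\cdots\wedge\bE[\xi^{a_h}\wedge\xi^{b_h}].
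\end{equation}

\subsection{Proof of Theorem \ref{th:int}}
There are three steps.

\smallskip
\noindent\textbf{1.} \emph{The zero set is locally a level set.}
Fix $p\in M$ and a positive orthonormal basis $e_1,\dots,e_r$ of $E_p$. Acting on $(\psi_1,\dots,\psi_N)$ by a constant orthogonal matrix changes neither \eqref{gen} nor the law of $u$. By the first identity in \eqref{gen}, the $r$ vectors $\bigl((\psi_n(p),e_a)\bigr)_n\in\bR^N$ are orthonormal. Using them as the first $r$ rows of the matrix, we arrange that
\begin{equation}\label{center}
\psi_a(p)=e_a\quad(a\le r),\qquad\psi_n(p)=0\quad(n>r).
\end{equation}
Then $\psi_1,\dots,\psi_r$ is a positive frame over a neighborhood $O_p$ of $p$. Define a random vector $Y\in\bR^r$ and a random map $f:O_p\to\bR^r$ by
\[
Y=-(X_1,\dots,X_r),\qquad\sum_{n>r}X_n\psi_n=\sum_{a\le r}f^a\psi_a.
\]
The vector $Y$ has density $\rho$ and is independent of $f$, and
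\begin{equation}\label{level}
u=\sum_{a\le r}(f^a-Y^a)\,\psi_a\quad\text{on }O_p.
\end{equation}
Thus $u\pitchfork0$ on $O_p$ exactly when $Y$ is a regular value of $f$, and in that case $Z_u\cap O_p=f^{-1}(Y)$ as oriented manifolds. The set of $X\in\bR^N$ for which this fails is $\si$-compact, and it is null by the theorems of Sard and Fubini. Finitely many sets $O_p$ cover $M$, so $u\pitchfork0$ almost surely.

\smallskip
\noindent\textbf{2.} \emph{The expected current is a continuous form.}
Let $\eta$ be supported in $O_p$. On the open set of those $X$ for which $u\pitchfork 0$, the integral $\int_{Z_u}\eta$ is a continuous function of $X$. Average it first over $Y$, using \eqref{coarea}, and then over $f$. This gives
\begin{equation}\label{local}
\bE\Bigl[\int_{Z_u}\eta\Bigr]=\int_{O_p}\eta\wedge\omega_p,\qquad\omega_p:=\bE\bigl[\rho(f)\,df^1\wedge\cdots\wedge df^r\bigr].
\end{equation}
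Since $f$ is linear in $X$, the form inside the last expectation is $O(|X|^r)$, uniformly on compact subsets of $O_p$. Hence all the integrals converge absolutely, and $\omega_p$ is continuous.

The left side of \eqref{local} does not depend on $p$. Therefore $\omega_q=\omega_p$ on $O_q\cap O_p$, and in particular $\omega_q(p)=\omega_p(p)$ for all $p\in O_q$. By a partition of unity, \eqref{main} will follow once we show that $\omega_p(p)=\be(E,\nabla)(p)$ for every $p$.

\smallskip
\noindent\textbf{3.} \emph{The value at the center.}
By \eqref{center} we have $f(p)=0$, and the second identity in \eqref{gen} at $p$ says that $\nabla\psi_a(p)=0$ for $a\le r$. So \eqref{level} shows that $df^a(p)$ is the Gaussian covector $\xi^a:=(\nabla u(p),e_a)$. Hence
\begin{equation}\label{value}
\omega_p(p)=(2\pi)^{-h}\,\bE[\xi^1\wedge\cdots\wedge\xi^r].
\end{equation}
The exterior covariant derivative of the second identity in \eqref{gen} is
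\[
\sum_nF\psi_n\otimes\psi_n-\sum_n\nabla\psi_n\wedge\nabla\psi_n=0\quad\text{in }\Omega^2(E\otimes E).
\]
By the first identity, the first sum is $F$. Taking components at $p$, we get
\begin{equation}\label{curv}
F_{ab}=\sum_n(\nabla\psi_n,e_a)\wedge(\nabla\psi_n,e_b)=\bE[\xi^a\wedge\xi^b].
\end{equation}
Now \eqref{wick} turns \eqref{value} into \eqref{euler}.\qed

\subsection{Proof of Proposition \ref{prop:exist}}
The connection form of a local orthonormal frame $e=(e_1,\dots,e_r)$ is
\[
A(e)=\sum_a\nabla e_a\otimes e_a.
\]
Since $\nabla$ is compatible with $\si$, it is a local section of the bundle $V=T^*M\otimes\so(E)$. Fix a point $p$ in the domain of $e$. If $B$ is a section of $\so(E)$ with $B(p)=0$, then replacing $e$ by $\exp(B)e$ adds $\nabla B(p)$ to $A(e)(p)$. So $A(e)(p)$ can be any element of $V_p$.

Let $L=\dim V_p$. Choose frames $e^0,\dots,e^L$ near $p$ such that the vectors $A(e^l)(p)$ are the vertices of a simplex in $V_p$ with $0$ in its interior. For $x$ near $p$, let $t_l(x)$ be the barycentric coordinates of $0\in V_x$ with respect to the vectors $A(e^l)(x)$. They are smooth by Cramer's rule and positive by continuity, and
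\[
\sum_lt_l=1,\qquad\sum_lt_l\,A(e^l)=0.
\]
Cover $M$ by finitely many such neighborhoods $O_k$, with frames $e^{kl}$ and weights $t_{kl}$. Choose $\theta_k\in C^\infty_c(O_k)$ with $\sum_k\theta_k^2=1$, and put $c_{kl}=\theta_k\sqrt{t_{kl}}$. Let $(\psi_n)$ be the family of all the sections $c_{kl}\,e^{kl}_a$, extended by zero. Then
\[
\sum_n\psi_n\otimes\psi_n=\sum_{k,l}c_{kl}^2\,\one_E=\one_E,
\]
\[
\sum_n\nabla\psi_n\otimes\psi_n=\frac12\,d\Bigl(\sum_{k,l}c_{kl}^2\Bigr)\one_E+\sum_k\theta_k^2\sum_lt_{kl}\,A(e^{kl})=0.
\]
This proves Proposition~\ref{prop:exist}, and with it Theorem~\ref{th:main}.\qed

\section{The white noise limit}\label{s:noise}

\subsection{Reconstruction of the metric and the connection}
Orientations and the parity of $r$ play no role in the theorem below. Fix a Riemannian metric on $M$. Let $(\Psi_n)$ be an orthonormal basis of $L^2(E)$ made of eigensections of $\Delta=\nabla^*\nabla$, with eigenvalues $\lambda_n$. Fix an even function $w\in C_c^\infty(\bR)$ with $w\ge0$ and $w(0)>0$, and set
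\[
\psi_n^\ve=w\bigl(\ve\sqrt{\lambda_n}\bigr)^{1/2}\,\Psi_n,\qquad\kappa=\frac{1}{(2\pi)^m}\int_{\bR^m}w(|v|)\,dv>0.
\]
For each $\ve>0$ only finitely many $\psi_n^\ve$ are nonzero. The sum $u_\ve=\sum_nX_n\psi_n^\ve$ is the random section studied in \cite[\S3]{NS}. When the $\psi^\ve_n$ span every fiber, they generate a pair $(\si_\ve,\nabla^\ve)$ as in Remark~\ref{rem:special}. We write $F^\ve$ for the curvature of $\nabla^\ve$.

\begin{theorem}\label{th:noise}
For small $\ve$ the sections $\psi_n^\ve$ span every fiber. For every $k\geq 0$, as $\ve\to0$,
\[
\|\kappa\ve^{-m}\si_\ve-\si\|_{C^k}+\|\nabla^\ve-\nabla\|_{C^k}+\|F^\ve-F\|_{C^k}=O(\ve^2).
\]
\end{theorem}

The bound in \cite[Thm.~3.1]{NS} is $O(\ve)$, in the norms $C^0$, $L^{1,p}$ and $C^0$ respectively. The normalization written there is that of the covariance of $u_\ve$, which is the metric dual to $\si_\ve$, and it omits the factor $(2\pi)^{-m}$.

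\begin{proof}
Using $\si$ to identify tensors with endomorphisms, put
\[
S_\ve=\sum_n\psi_n^\ve\otimes\psi_n^\ve,\qquad D_\ve=\sum_n\nabla\psi_n^\ve\otimes\psi_n^\ve.
\]
We need the following estimates, which are proved in the next subsection.

\begin{lemma}\label{lem:key}
In every $C^k$-norm, $\ve^mS_\ve=\kappa\one_E+O(\ve^2)$ and $\ve^mD_\ve=O(\ve^2)$.
\end{lemma}

In particular $S_\ve$ is invertible for small $\ve$, so the $\psi_n^\ve$ span every fiber. The identities \eqref{gen} for $(\si_\ve,\nabla^\ve)$ say that
\[
\si_\ve=\si(S_\ve^{-1}-,-),\qquad D_\ve+(\nabla^\ve-\nabla)S_\ve=0.
\]
The lemma now gives the bounds on $\si_\ve$ and $\nabla^\ve$ for every $k$. The $C^k$-bound on $F^\ve-F$ follows from the $C^{k+1}$-bound on $\nabla^\ve-\nabla$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}
Let $C_\ve(x,y)$ be the kernel of $w(\ve\sqrt\Delta)$. Then $S_\ve$ and $D_\ve$ are the restrictions of $C_\ve$ and $\nabla_xC_\ve$ to the diagonal. For $\operatorname{Re}z>0$, let $H_z$ be the kernel of $e^{-z\Delta}$.

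A smooth even function is a smooth function of the square of the variable \cite{Wh}, so $w(s)=\phi(s^2)$ with $\phi\in C_c^\infty(\bR)$. Fourier inversion applied to $e^\lambda\phi(\lambda)$ yields a Schwartz function $b$ such that, with $\zeta=1+i\tau$,
\begin{equation}\label{fourier}
\phi(\lambda)=\int_\bR b(\tau)e^{-\zeta\lambda}\,d\tau,\qquad\text{and hence}\qquad C_\ve=\int_\bR b(\tau)H_{\ve^2\zeta}\,d\tau.
\end{equation}
So it suffices to approximate $H_{t\zeta}$, for $0<t\le1$, with an error that grows polynomially in $|\zeta|$. Below, $K$ and $Q$ denote constants independent of $t$ and $\tau$.

We use the formal solution of the heat equation \cite[\S2.5]{BGV}. Put
\[
q_z(x,y)=(4\pi z)^{-m/2}e^{-\dist(x,y)^2/4z}.
\]
There are smooth kernels $\Theta_j(x,y)\in\Hom(E_y,E_x)$, defined near the diagonal, such that for every $J$
\[
(\pa_z+\Delta_x)\Bigl(q_z\sum_{j=0}^Jz^j\Theta_j\Bigr)=q_z\,z^J\Delta_x\Theta_J.
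\]
This holds for $z>0$, and so for $\operatorname{Re}z>0$ by analyticity. The kernel $\Theta_0$ is parallel transport along the short geodesic, multiplied by a scalar $1+O(\dist(x,y)^2)$. Thus $\Theta_0=\one_E$ and $\nabla_x\Theta_0=0$ on the diagonal. Choose a cutoff $\chi(x,y)$ supported in the domain of the $\Theta_j$ and equal to $1$ for $\dist(x,y)\le\delta$, where $\delta>0$. Set
\[
G_z=\chi\,q_z\sum_{j=0}^Jz^j\Theta_j,\qquad R_z=(\pa_z+\Delta_x)G_z.
\]

Fix an even integer $\ell>m+k+1$ and take $J\ge\ell+m/2$. We claim that
\begin{equation}\label{rest}
\|R_{t\zeta}\|_{C^\ell(M\times M)}\le K|\zeta|^Q.
\end{equation}
Put $z=t\zeta$. The term $\chi q_zz^J\Delta_x\Theta_J$ of $R_z$ is bounded by $K(t|\zeta|)^{J-m/2}$, and each derivative costs a factor of at most $K/t$. The other terms contain a derivative of $\chi$. On their support we have, for every $\nu$,
\[
\bigl|e^{-\dist(x,y)^2/4z}\bigr|\le e^{-\delta^2/(4t|\zeta|^2)}\le K_\nu\,(t|\zeta|^2)^\nu,
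\]
which absorbs all negative powers of $t$. This proves \eqref{rest}.

For fixed $\zeta$, the operator with kernel $G_{t\zeta}$ tends to the identity on smooth sections as $t\to0$. To see this, substitute $y=\exp_x(\sqrt t\,v)$ and use $\int_{\bR^m}(4\pi\zeta)^{-m/2}e^{-|v|^2/4\zeta}dv=1$. Duhamel's formula therefore gives
\[
G_{t\zeta}-H_{t\zeta}=\zeta\int_0^te^{-(t-s)\zeta\Delta_x}R_{s\zeta}\,ds.
\]
For $\operatorname{Re}z\geq0$ the operator $e^{-z\Delta_x}$ is a contraction in the Sobolev norm $\|(1+\Delta_x+\Delta_y)^{\ell/2}\,\cdot\,\|_{L^2(M\times M)}$. Up to constants, this norm lies between the $C^{k+1}$-norm and the $C^\ell$-norm. So \eqref{rest} implies
\begin{equation}\label{error}
\|H_{t\zeta}-G_{t\zeta}\|_{C^{k+1}(M\times M)}\le Kt\,|\zeta|^{Q+1}.
\end{equation}

The function $\dist(x,y)^2$ and its first derivatives vanish on the diagonal. Hence, in $C^k(M)$,
\[
\ve^mG_{\ve^2\zeta}\big|_{x=y}=(4\pi\zeta)^{-m/2}\one_E+O(\ve^2|\zeta|^J),\qquad
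\ve^m\nabla_xG_{\ve^2\zeta}\big|_{x=y}=O(\ve^2|\zeta|^J).
\]
Insert these expansions and \eqref{error} into \eqref{fourier}. Since $b$ decays rapidly, the errors integrate to $O(\ve^2)$. The leading coefficient is
\[
\int_\bR b(\tau)(4\pi\zeta)^{-m/2}d\tau=\frac1{(2\pi)^m}\int_{\bR^m}\int_\bR b(\tau)e^{-\zeta|v|^2}d\tau\,dv=\kappa.
\]
This proves Lemma~\ref{lem:key}.\qed

\end{document}
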